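\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CTL}{\ensuremath{\mathsf{CTL}}}
\newcommand{\QCTL}{\ensuremath{\mathsf{QCTL}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\EU}{\ensuremath{\mathsf{EU}}}
\newcommand{\Qk}[1]{\ensuremath{\mathsf{Q}^{#1}\mathsf{CTL}}}
\newcommand{\EQ}[1]{\ensuremath{\mathsf{EQ}^{#1}\mathsf{CTL}}}
\newcommand{\AQ}[1]{\ensuremath{\mathsf{AQ}^{#1}\mathsf{CTL}}}
\newcommand{\EX}{\mathbf{EX}\,}
\newcommand{\AX}{\mathbf{AX}\,}
\newcommand{\EF}{\mathbf{EF}\,}
\newcommand{\AF}{\mathbf{AF}\,}
\newcommand{\AG}{\mathbf{AG}\,}
\newcommand{\Ex}{\mathbf{E}}
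\newcommand{\All}{\mathbf{A}}
\newcommand{\Un}{\mathbin{\mathbf{U}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}[1]{\lVert#1\rVert}

\title{Graded Tree Automata and the Collapse of \QCTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laroussinie and Markey proved that, on trees of arbitrary finite arity, every
\QCTL{} formula with $k$ nested blocks of quantifiers is equivalent to a prenex
formula with a single quantifier alternation, of $(k+1)$-exponential size. We
give a shorter proof, which also lowers the bound to $k$-exponential.

We use alternating automata with counting modalities, which are complemented by
exchanging the players. A block of quantifiers is removed by one subset
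construction followed by Hall's marriage theorem, and acceptance is described by
a formula of polynomial size. The same argument gives their translation of
\QCTL{} into \EU-automata, their decision procedures, and their normal form for
\MSO, the last also with one exponential less.
\end{abstract}

\section{Introduction}

\paragraph{Logics and automata.}
Since B\"uchi and Rabin~\cite{Buc62,Rab69}, logics with set quantifiers have been
studied by compiling formulas into automata. The decisive operations are
complementation and projection. The first is easy for alternating automata, the
second is easy for non-alternating ones, and a simulation theorem connects the
two~\cite{EJ91,MS95}. If acceptance can in turn be described with few
quantifiers, then the quantifier hierarchy of the logic collapses. We carry out
this plan for Quantified \CTL.

\paragraph{\QCTL.}
The logic \QCTL{} adds to \CTL{} the formulas $\exists p.\,\varphi$. In the tree
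semantics, such a formula says that the nodes of the tree can be relabelled with
$p$ so as to satisfy $\varphi$~\cite{Kup95,LM14}. The fragment \Qk{k} allows $k$
nested blocks of quantifiers, and \EQ{2} consists of the formulas
$\exists\bar p\,\forall\bar q.\,\psi$ with $\psi$ in \CTL. David, Laroussinie and
Markey showed that two blocks suffice to express all of \QCTL~\cite{DLM16}.
Laroussinie and Markey~\cite{LM24} then proved the quantitative theorem that is
our subject: \QCTL, $\QCTL^*$ and \EQ{2} are equally expressive, and a formula of
\Qk{k} has an equivalent in \EQ{2} of $(k+1)$-exponential size.

\paragraph{Tree automata.}
The theorem concerns all arities at once, so it calls for automata whose
transitions do not name directions. Three such models are relevant.
\begin{itemize}
\item Walukiewicz~\cite{Wal02} writes transitions as first-order formulas about
  the children of a node. His simulation theorem uses a normal form obtained
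  from Ehrenfeucht--Fra\"\i ss\'e games, and does not track the size of
  transitions.
\item The \EU-automata of~\cite{LM24} take this normal form as their syntax,
  which makes size bounds possible. Complementation then needs an analysis of
  ``blocking pairs'' and composite states. Simulation takes four stages, one of
  which distributes conjunctions over all possible overlaps of two constraints.
\item Graded automata~\cite{KSV02,JL01} use the modalities ``at least $g$
  children'' and ``all but fewer than $g$ children''. Their fixpoint logic is
  known to capture \MSO{} on trees~\cite{JL01,Wal02}. The work closest to ours in
  method is that of Enqvist and Venema~\cite{EV19}, who use Hall's theorem to
  express the constraints of the normal form by graded modalities. Their aim is
  the model theory of fixpoint logics, and their simulation theorem again rests
  on a distributive law.
\end{itemize}

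\paragraph{Our contribution.}
We prove the theorem of~\cite{LM24} with a $k$-exponential bound
(Theorem~\ref{thm:main}). The induction is carried by graded automata, for which
negation and the operators of \CTL{} cost almost nothing. We describe acceptance
by a \emph{run}, which labels each node with a relation on states, and use this
description twice.

First, it gives simulation in a single step. In an automaton of size $n$, all the
modalities used at a node together single out at most $n$ children, and the other
children can be treated alike. We can therefore write down the non-alternating
transitions directly, with no normal form and no distributive law. After
projection, Hall's theorem brings us back to a graded automaton, of size
$2^{\poly(n)}$. This is the only recurrence in the proof.

Second, the existence of a run is an \EQ{2} property of polynomial size, even
though the automaton is alternating. This removes the final simulation
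of~\cite{LM24}, and with it one exponential.

We rely on three classical results: positional determinacy of parity games,
determinisation of B\"uchi word automata, and Hall's theorem. The first two are
also used in~\cite{LM24}, as is the translation of $\mathsf{LTL}$ into word
automata, which we need only for $\QCTL^*$. Labelling nodes by relations and
checking them with a word automaton is a standard device~\cite{MS95,Wal02}, and
the use of Hall's theorem comes from~\cite{EV19}. What we add is the direct
simulation, the direct translation back into logic, and the resulting bounds.

As by-products we recover the bounds of~\cite{LM24} on \EU-automata for formulas
(Theorem~\ref{thm:aut}), its decision procedures
(Corollary~\ref{cor:complexity}), and its normal form for \MSO{}
(Theorem~\ref{thm:mso}). We do not revisit its separation results below the second
level, or its finer estimates for individual operations on \EU-automata.

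\section{Definitions}

\subsection{Trees and formulas}

A \emph{tree} has a root, and each node $v$ has a finite, possibly empty, set
$\ch(v)$ of children and a set $\ell(v)$ of atomic propositions. A \emph{path}
goes from parents to children and may start at any node. A \emph{branch} is a
maximal path from the root.

A \emph{literal} is an atomic proposition or its negation. A \emph{positive
formula} over a set is built from its elements by finite conjunctions and
disjunctions; the empty ones are $\top$ and $\bot$. A bounded infinite sequence of
natural numbers is \emph{even} or \emph{odd} according to the least number that
occurs in it infinitely often.

\subsection{Automata over trees of arbitrary arity}

\begin{definition}
A \emph{graded automaton} $\cA$ has a finite set $Q$ of states and an initial
state $q_0$. Each state $q$ has
\begin{itemize}
\item a \emph{body} $\theta_q$, which is a positive formula over states and
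  literals;
\item a \emph{modality} $\Diamond_g$ or $\Box_g$, where $g=g_q\in\mathbb N$ is its
  \emph{grade};
\item a \emph{priority} $\Omega(q)\in\mathbb N$.
\end{itemize}
A set $X\subseteq\ch(v)$ \emph{suffices} for $q$ if $|X|\ge g$ when the modality
is $\Diamond_g$, and if $|\ch(v)\setminus X|<g$ when it is $\Box_g$.
\end{definition}

We declare a state by writing $q=\Diamond_g\theta$ or $q=\Box_g\theta$.
Informally, $q$ holds at a node when the children satisfying $\theta_q$ suffice
for $q$, and a tree is accepted when its root satisfies the \emph{initial body}
$\theta_{q_0}$.

\begin{definition}[\cite{LM24}]
An \emph{\EU-automaton} $\cN$ over a finite set $P$ of propositions has a finite
set $S$ of states, an initial state $s_0$, and priorities
$\Omega\colon S\to\mathbb N$. For each $s\in S$ and $\sigma\subseteq P$ it has a
positive formula $\delta(s,\sigma)$ over \emph{pairs}
$\langle s_1,\dots,s_m;U\rangle$, where $m\ge0$, $s_j\in S$ and $U\subseteq S$. It
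is \emph{non-alternating} if each $\delta(s,\sigma)$ is a disjunction of pairs.

A map $f\colon\ch(v)\to S$ \emph{matches} the pair if there are distinct children
$c_1,\dots,c_m$ with $f(c_j)=s_j$, and $f(c)\in U$ for every other child $c$.
\end{definition}

\subsection{Size of an automaton}

The \emph{size} of a graded automaton is
$|\cA|=\sum_q(|\theta_q|+g_q+\Omega(q))$. Its \emph{weight} $\wt\cA$ is its largest
grade or priority. The size $|\cN|$ of an \EU-automaton is the length of its full
transition table plus the sum of its priorities. Its weight $\wt\cN$ is the
largest of its priorities and of the numbers $m$ in its pairs.

A function is \emph{$0$-exponential} if it is bounded by a polynomial, and
\emph{$(k+1)$-exponential} if it is bounded by $2^f$ for a $k$-exponential $f$.
Each class is closed under sums and products. Throughout, $k$ is fixed. All our
constructions are effective, in time polynomial in the stated size bounds.

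\section{Game-based semantics}

\subsection{Parity games}

In a parity game, Eve and Adam move a token along the edges of a graph whose
positions carry finitely many different priorities. A player who cannot move
loses. Eve wins an infinite play if its sequence of priorities is even. A strategy
is \emph{positional} if its moves depend only on the current position.

\begin{proposition}[\cite{EJ91,Zie98}]\label{prop:det}
From each position of a parity game, finite or not, one of the players has a
positional winning strategy. A game with $N$ positions and $d$ priorities can be
solved in time $N^{O(d)}$.
\end{proposition}

\subsection{Acceptance games}

The game of a graded automaton on a tree has positions $(v,\xi)$, where $v$ is a
node and $\xi$ is an \emph{occurrence} of a subformula in some body, and positions
$[v,r]$, where $r$ is a state.
\begin{itemize}
\item At $(v,\xi)$, Eve picks a disjunct if $\xi$ is a disjunction, and Adam picks
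  a conjunct if it is a conjunction. If $\xi$ is a literal, the play ends, and
  Eve wins if it is true at $v$. If $\xi$ is an occurrence of a state $r$, the
  play moves to $[v,r]$.
\item At $[v,r]$ with modality $\Diamond_g$, Eve names a set of $g$ children of
  $v$, Adam picks a child $c$ in that set, and the play moves to $(c,\theta_r)$.
  With modality $\Box_g$, Adam names the set and Eve picks $c$.
\end{itemize}
Position $[v,r]$ has priority $\Omega(r)$. All other positions, including the
intermediate ones at which a set has been named, have the largest priority. The
tree is \emph{accepted} if Eve wins from $(\mathrm{root},\theta_{q_0})$. Since $X$
meets every set of $g$ children exactly when it omits fewer than $g$ children, we
have for both modalities:
\begin{equation}\label{eq:force}
\text{from $[v,r]$, Eve can force the next node into $X$}
\iff X\text{ suffices for }r .
\end{equation}

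The game of an \EU-automaton starts at the root in state $s_0$. At node $v$ in
state $s$, the players descend through $\delta(s,\ell(v)\cap P)$ as above. At a
pair, Eve gives a matching map $f$, Adam picks a child $c$, and the play continues
at $c$ in state $f(c)$. Infinite plays are decided by the priorities of the
successive states. This is the game semantics of~\cite{LM24}, which we take as the
definition of acceptance.

In a non-alternating automaton Adam only picks children. A winning strategy for
Eve is then just an \emph{accepting labelling} $\rho$ of the nodes by states: the
root has state $s_0$, the states of the children of each $v$ match a pair of
$\delta(\rho(v),\ell(v)\cap P)$, and the priorities along each infinite branch
form an even sequence.

\subsection{Runs}

Fix a graded automaton, and label each node $v$ with a relation
$R_v\subseteq Q\times Q$. Say that $v$ \emph{justifies} $q$ if $\theta_q$ is true
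when literals are evaluated at $v$ and the true states are those $r$ with
$(q,r)\in R_v$. A \emph{trace} is an infinite path $v_1v_2\dots$ together with
states $r_1r_2\dots$ such that $(r_i,r_{i+1})\in R_{v_i}$ for all $i$. It is
\emph{bad} if the sequence $(\Omega(r_i))_i$ is odd.

\begin{definition}
The labelling $(R_v)_v$ is a \emph{run} if
\begin{itemize}
\item[(R1)] the root justifies $q_0$;
\item[(R2)] for each $v$ and each $r$ in the range of $R_v$, the children of $v$
  that justify $r$ suffice for $r$;
\item[(R3)] no trace is bad.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:run}
A graded automaton accepts a tree if, and only if, it has a run on it.
\end{lemma}

\begin{proof}
Given a run, Eve ensures that the play enters $(v,\theta_q)$ only if $v$ justifies
$q$. This holds initially by (R1). She always picks a true disjunct, so either she
wins at $v$, or the play reaches $[v,r]$ with $(q,r)\in R_v$. By (R2)
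and~\eqref{eq:force}, she can then force the play to a child that justifies $r$.
An infinite play follows a trace, so she wins it by (R3).

Conversely, fix a positional winning strategy for Eve. Call a position
\emph{reachable} if it occurs in a play consistent with this strategy. Put
$(q,r)$ in $R_v$ if $(v,\xi)$ is reachable for some occurrence $\xi$ of $r$ in
$\theta_q$. By induction on subformulas, if $(v,\theta_q)$ is reachable then $v$
justifies $q$. This gives (R1). If $r$ is in the range of $R_v$, then $[v,r]$ is
reachable, and by~\eqref{eq:force} the children $c$ for which $(c,\theta_r)$ is
reachable suffice for $r$. This gives (R2).

Consider a trace. Since $(r_{i+1},r_{i+2})\in R_{v_{i+1}}$, some consistent play
goes through the body $\theta_{r_{i+1}}$ at $v_{i+1}$ and on to
$[v_{i+1},r_{i+2}]$. It can only have entered that body from $[v_i,r_{i+1}]$. Thus
consistent segments lead from each $[v_i,r_{i+1}]$ to the next, starting from the
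reachable position $[v_1,r_2]$. As the strategy is positional, they concatenate
into a consistent play. Eve wins this play, so the trace is not bad.
\end{proof}

\section{Operations on automata}

\subsection{Complementation}

The \emph{dual} of a graded automaton is obtained by exchanging $\wedge$ with
$\vee$ and $\Diamond_g$ with $\Box_g$, negating the literals, and adding $1$ to
each priority.

\begin{proposition}\label{prop:dual}
The dual of $\cA$ accepts exactly the trees that $\cA$ rejects.
\end{proposition}

\begin{proof}
Its game is that of $\cA$ with the players exchanged. Apply
Proposition~\ref{prop:det}.
\end{proof}

\subsection{Alternation removal}

We use determinisation in the following form~\cite{Pit07}: a nondeterministic
B\"uchi word automaton with $h$ states has an equivalent complete deterministic
parity automaton with $2^{O(h\log h)}$ states and priorities bounded by $O(h)$.

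\begin{theorem}\label{thm:sim}
A graded automaton $\cA$ of size $n$ has an equivalent non-alternating
\EU-automaton of size $2^{\poly(n)}$ and weight $\poly(n)$, in which every set $U$
is a singleton.
\end{theorem}

\begin{proof}
A B\"uchi automaton with at most $n^2+1$ states can read the relations along a
branch and detect a bad trace. It waits for some time, and guesses a state of
$\cA$ and an odd priority $d$. It then follows a trace through states of priority
at least $d$, and is in an accepting state whenever the priority equals $d$.
Determinise it and add $1$ to the priorities. The resulting automaton $\cW$ has
$2^{\poly(n)}$ states and priorities bounded by $O(n^2)$, and it accepts exactly
when the branch carries no bad trace.

Let $P$ be the set of propositions in $\cA$. The states of $\cN$ are the $(I,w)$,
where $I\subseteq Q$ lists states to be justified and $w$ is a state of $\cW$. The
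priority of $(I,w)$ is that of $w$. The initial state is $(\{q_0\},w_0)$, with
$w_0$ initial in $\cW$. The formula $\delta((I,w),\sigma)$ is the disjunction of
all pairs
\[
\bigl\langle (I_1,w'),\dots,(I_m,w');\ \{(I_0,w')\}\bigr\rangle,\qquad m\le n,
\]
for which some relation $R\subseteq Q\times Q$ takes $\cW$ from $w$ to $w'$ and
satisfies the following conditions.
\begin{itemize}
\item[(i)] A node with label $\sigma$ and relation $R$ justifies every state of
  $I$.
\item[(ii)] Let $r$ be in the range of $R$. If its modality is $\Diamond_g$, then
  at least $g$ of the sets $I_1,\dots,I_m$ contain $r$. If its modality is
  $\Box_g$, then $r\in I_0$, and fewer than $g$ of the sets $I_1,\dots,I_m$ omit
  $r$.
\end{itemize}
Since $|Q|,|P|,m\le n$, the size and weight are as claimed.

Suppose that $v\mapsto(I_v,w_v)$ is an accepting labelling. At each node $v$,
choose a relation $R_v$ witnessing the pair matched there. By (i), each $v$
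justifies all of $I_v$. This gives (R1) and, together with (ii), also (R2). Along
a branch, the $w_v$ form the computation of $\cW$ on the $R_v$, which gives (R3).

Conversely, take a run $(R_v)_v$, and let $w_v$ be the state of $\cW$ after
reading the relations strictly above $v$. Give the root the set $\{q_0\}$. At a
node $v$, select some children for each $r$ in the range of $R_v$, using (R2):
\begin{itemize}
\item for modality $\Diamond_g$, select $g$ children that justify $r$;
\item for modality $\Box_g$, select the fewer than $g$ children that do not
  justify $r$.
\end{itemize}
At most $\sum_r g_r\le n$ children are selected in all. Give each of them the set
of all states it justifies; these sets are $I_1,\dots,I_m$. Give every other child
the set $I_0$ of all $\Box$-states in the range of $R_v$; having not been
selected, it justifies them all. Then $R_v$ satisfies (i) and (ii) at each node,
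and the labelling is accepting by (R3). Lemma~\ref{lem:run} concludes the proof.
\end{proof}

\subsection{Back to graded automata}

Hall's theorem~\cite{Hal35} states that a finite family of sets has distinct
representatives if every subfamily covers at least as many elements as it has
members. The next lemma is the counting argument that Enqvist and
Venema~\cite{EV19} use for graded modal logic; we include a proof.

\begin{lemma}\label{lem:hall}
Let $C_0,C_1,\dots,C_m$ be subsets of a finite set $C$, and write
$C_J=\bigcup_{j\in J}C_j$. Suppose that, for all $J\subseteq\{1,\dots,m\}$,
\[
|C_J|\ge|J|\qquad\text{and}\qquad |C\setminus(C_0\cup C_J)|\le m-|J|.
\]
Then there are distinct elements $c_j\in C_j$, for $1\le j\le m$, such that every
other element of $C$ lies in $C_0$.
\end{lemma}

\begin{proof}
The first inequality gives $|C|\ge m$. Consider the family made of
$C_1,\dots,C_m$ and $|C|-m$ copies of $C_0$. Hall's condition is the first
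inequality for subfamilies with no copy of $C_0$, and it follows from the second
for the others. The family has $|C|$ members, so its distinct representatives
exhaust $C$.
\end{proof}

\begin{theorem}\label{thm:hall}
An \EU-automaton $\cN$, alternating or not, has an equivalent graded automaton
$\cB$ of size polynomial in $|\cN|\cdot2^{\wt\cN}$ and of weight at most
$\wt\cN+1$.
\end{theorem}

\begin{proof}
For each state $s$, each pair $\pi=\langle s_1,\dots,s_m;U\rangle$ in a transition
from $s$, and each $J\subseteq\{1,\dots,m\}$, introduce two states of priority
$\Omega(s)$:
\[
a_{s,\pi,J}=\Diamond_{|J|}\bigvee_{j\in J}\tau_{s_j},
\qquad
b_{s,\pi,J}=\Box_{m-|J|+1}\Bigl(\bigvee_{j\in J}\tau_{s_j}\vee
  \bigvee_{u\in U}\tau_u\Bigr).
\]
Here $\tau_s$ stands for the formula
\[
\bigvee_{\sigma\subseteq P}\Bigl(\bigwedge_{p\in\sigma}p\ \wedge
 \bigwedge_{p\in P\setminus\sigma}\neg p\ \wedge\ \delta'(s,\sigma)\Bigr),
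\]
and $\delta'(s,\sigma)$ is $\delta(s,\sigma)$ with each pair $\pi$ replaced by
$\bigwedge_J(a_{s,\pi,J}\wedge b_{s,\pi,J})$. Add an initial state
$\Diamond_1\tau_{s_0}$ of priority $0$. The bounds on size and weight are
immediate.

In $\tau_s$, Eve must choose $\sigma=\ell(v)\cap P$, and Adam then loses if he
challenges a literal. So the two games agree until a pair $\pi$ is reached, at a
node $v$ in a state $s$. Both games record the priority $\Omega(s)$ for this
round. It remains to transfer Eve's winning strategies across such a round.

Suppose she wins in $\cN$, and answers $\pi$ with a map $f$ and children
$c_1,\dots,c_m$. If Adam picks $a_{s,\pi,J}$ in $\cB$, she names the $c_j$ with
$j\in J$. If he picks $b_{s,\pi,J}$ and names $m-|J|+1$ children, she picks one
that is not among the $c_j$ with $j\notin J$. In both cases the play reaches a
child $c$ at which $\tau_{f(c)}$ is a disjunct. She takes it, and continues as if
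Adam had picked $c$ in $\cN$.

Suppose she wins in $\cB$. While playing in $\cN$, she maintains a play of $\cB$
that is consistent with her winning strategy. For $t\in S$, let $C(t)$ be the set
of children $c$ of $v$ such that this play extends consistently to a copy of
$\tau_t$ at $c$. Let $C_j=C(s_j)$ and $C_0=\bigcup_{u\in U}C(u)$. Adam may pick
any $a_{s,\pi,J}$ or $b_{s,\pi,J}$. Applying~\eqref{eq:force} to these two states
gives the two inequalities of Lemma~\ref{lem:hall}, with $C=\ch(v)$. Hence some
map $f$ matches $\pi$ and has $c\in C(f(c))$ for every child $c$. Eve plays $f$.
Whichever child $c$ Adam picks, she extends the play of $\cB$ to $\tau_{f(c)}$ at
$c$.
\end{proof}

The converse translation is needed only to state our results in terms of
\EU-automata.

\begin{proposition}\label{prop:toEU}
A graded automaton $\cA$ with propositions in $P$ has an equivalent \EU-automaton
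of size $2^{|P|}\poly(|\cA|)$ and weight at most $\wt\cA$, in which every set $U$
is a singleton.
\end{proposition}

\begin{proof}
Keep the states and priorities, and add a state $t$ of priority $0$ with
$\delta(t,\sigma)=\langle\,;\{t\}\rangle$. Eve always wins from $t$. To obtain
$\delta(q,\sigma)$ from $\theta_q$, evaluate the literals in $\sigma$. Replace
each state $r$ by $\langle r^g;\{t\}\rangle$ if its modality is $\Diamond_g$, and
by $\bigvee_{j<g}\langle t^j;\{r\}\rangle$ if it is $\Box_g$, where exponents
denote repetition. In both cases Eve can arrange to assign $r$ only within $X$ if,
and only if, $X$ suffices for $r$. By~\eqref{eq:force}, her strategies transfer in
both directions.
\end{proof}

\subsection{Projection}

Let $\bar p$ be a tuple of propositions. The \emph{projection} of a set of trees
along $\bar p$ consists of the trees that can be brought into the set by changing
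their labelling with $\bar p$.

\begin{corollary}\label{cor:proj}
Let $\cA$ be a graded automaton of size $n$. The projection of its language along
$\bar p$ is accepted by a non-alternating \EU-automaton with singleton sets $U$,
and by a graded automaton. Both have size $2^{\poly(n)}$ and weight $\poly(n)$,
and neither mentions $\bar p$.
\end{corollary}

\begin{proof}
Take the automaton of Theorem~\ref{thm:sim}. For
$\sigma\subseteq P\setminus\bar p$, let the new transition from $s$ be the
disjunction of all $\delta(s,\sigma')$ with $\sigma'\setminus\bar p=\sigma$. A
labelling by states is accepting for the new automaton exactly when one can choose
such a $\sigma'$ at each node so that it is accepting for the old one. This gives
the first automaton, and Theorem~\ref{thm:hall} gives the second.
\end{proof}

\section{Algorithms for graded automata}

A \emph{Kripke structure} is a finite labelled graph in which every vertex has a
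successor. It stands for its unfolding from a given vertex.

\begin{proposition}\label{prop:algo}
Let $\cA$ be a graded automaton.
\begin{enumerate}
\item Whether $\cA$ accepts a Kripke structure with vertex set $V$ can be decided
  in time $(2^{|V|}\,|\cA|)^{O(\wt\cA+1)}$.
\item Whether $\cA$ accepts some tree can be decided in time $2^{\poly(|\cA|)}$.
  If it does, it accepts the unfolding of a finite graph.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first claim, play the acceptance game on vertices instead of nodes. It has
$O(|V|\,2^{|V|}\,|\cA|)$ positions, and Proposition~\ref{prop:det} applies.

For the second, take the automaton $\cN$ of Theorem~\ref{thm:sim}, and consider
the following game on its states. At $s$, Eve picks a letter $\sigma$ and a pair
$\langle s_1,\dots,s_m;U\rangle$ of $\delta(s,\sigma)$, and Adam picks some $s_j$.
Eve wins by following an accepting labelling, if there is one. Conversely, a
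positional winning strategy unfolds into an accepted tree, in which a node in
state $s$ has label $\sigma$ and exactly $m$ children, in states $s_1,\dots,s_m$.
This tree is the unfolding of a finite graph with vertices $(s,j)$. The game has
$2^{\poly(|\cA|)}$ positions and $\poly(|\cA|)$ priorities.
\end{proof}

\section{Application to \QCTL}

\subsection{Syntax and tree semantics}

The formulas of \QCTL{} are given by
\[
\varphi,\psi::=p\mid\neg\varphi\mid\varphi\vee\psi\mid\EX\varphi\mid\AX\varphi
\mid\Ex\,\varphi\Un\psi\mid\All\,\varphi\Un\psi\mid\exists p.\,\varphi ,
\]
and \CTL{} is the quantifier-free fragment. At a node $v$, the operators
$\mathbf{EX}$ and $\mathbf{AX}$ range over the children of $v$. The formula
$\Ex\,\varphi\Un\psi$ (resp.\ $\All\,\varphi\Un\psi$) holds if some (resp.\ every)
maximal path from $v$ contains a node satisfying $\psi$, with $\varphi$ true at
all earlier nodes. The formula $\exists p.\,\varphi$ holds if $\varphi$ holds
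after some change of the labelling with $p$. Truth at $v$ depends only on the
subtree at $v$. We use the usual abbreviations, among them $\mathbf{EF}$,
$\mathbf{AF}$, $\mathbf{AG}$, and $\forall\bar p$ for $\neg\exists\bar p\,\neg$.

Let $\Qk0=\CTL$. The formulas of \Qk{k+1} are built with the operators of \CTL{}
from propositions and from \emph{blocks} $\exists\bar p.\,\psi$ with
$\psi\in\Qk k$. The prenex fragments \EQ{k} and \AQ{k} have $k$ alternating blocks
of quantifiers in front of a \CTL{} formula, starting with $\exists$ and $\forall$
respectively. Both are contained in \Qk{k}.

The logic $\QCTL^*$ also has formulas $\Ex\pi$, where $\pi$ is an $\mathsf{LTL}$
formula whose atoms are $\QCTL^*$ formulas. Such a formula holds at $v$ if some
infinite path from $v$ satisfies $\pi$. The starred fragments are defined in the
same way as the unstarred ones.

\subsection{From \QCTL{} to automata}

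The temporal operators are handled as usual for alternating
automata~\cite{KVW00}.

\begin{lemma}\label{lem:ctl}
Let $\varphi$ be built with the operators of \CTL{} from propositions and from
formulas equivalent to graded automata $\cA_1,\dots,\cA_h$, one for each
occurrence. Let $M=\sum_i|\cA_i|$. Then $\varphi$ has an equivalent graded
automaton of size $\poly(|\varphi|+M)$ and weight
$O(|\varphi|)+\max_i\wt{\cA_i}$. If the operators $\Ex\pi$ are also allowed, the
same holds with size $2^{O(|\varphi|)}(1+M)$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. For a negation, take the dual. Otherwise, take the
disjoint union of the automata for the arguments $\alpha,\beta$, with initial
bodies $\theta_\alpha,\theta_\beta$. Add a new initial state $q$, and possibly a
state $r$, both of priority $1$:
\[
\begin{array}{lll}
p: & q=\Diamond_1\,p &\\
\alpha\vee\beta: & q=\Diamond_1(\theta_\alpha\vee\theta_\beta) &\\
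\EX\alpha: & q=\Diamond_1\,r & r=\Diamond_1\theta_\alpha\\
\AX\alpha: & q=\Diamond_1\,r & r=\Box_1\theta_\alpha\\
\Ex\,\alpha\Un\beta: & q=\Diamond_1(\theta_\beta\vee(\theta_\alpha\wedge q)) &\\
\All\,\alpha\Un\beta: &
  q=\Box_1(\theta_\beta\vee(\theta_\alpha\wedge q\wedge r))\qquad &
  r=\Diamond_1\top .
\end{array}
\]
Recall that play starts in the \emph{body} of $q$, so the modality of $q$ matters
only in the last two lines. There, Eve (for $\Ex$) or Adam (for $\All$) builds a
path. At each node Eve must either claim $\beta$, or claim $\alpha$ and move on.
She cannot move on at a leaf, and she loses if she moves on forever, since $q$ has
odd priority. This is the semantics of until.

Each operator adds at most two states and copies each initial body once. Hence
there are $O(|\varphi|)$ new states, with bodies of size $O(|\varphi|+M)$. Each
negation raises priorities by one. The first bounds follow.

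For $\Ex\pi$ with atoms $\chi_1,\dots,\chi_l$, take a B\"uchi word automaton for
$\pi$ over the subsets of $\{1,\dots,l\}$. It has size $2^{O(|\pi|)}$, where atoms
count as single symbols~\cite{VW94}. Take also the automata for the $\chi_i$ and
their duals. Each state $s$ of the word automaton becomes a state
\[
s=\Diamond_1\bigvee_{s\xrightarrow{K}s'}\Bigl(s'\wedge
 \bigwedge_{i\in K}\theta_{\chi_i}\wedge
 \bigwedge_{i\notin K}\theta_{\neg\chi_i}\Bigr),
\]
of priority $0$ if $s$ is accepting and $1$ otherwise, and the initial state is
that of the word automaton. Eve wins exactly when she can produce an infinite path
and an accepting computation on the truth values of the $\chi_i$ along it. This
step multiplies the total size by at most $2^{O(|\pi|)}$, and each \CTL{} operator
multiplies it by at most a constant. The last bound follows.
\end{proof}

\begin{theorem}\label{thm:aut}
Every $\varphi\in\Qk k$ has an equivalent graded automaton of $k$-exponential
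size. For $k\ge1$ its weight is $(k-1)$-exponential, and $\varphi$ also has an
equivalent \EU-automaton with the same bounds and with singleton sets $U$. The
latter can be taken non-alternating if $\varphi\in\EQ k$. For the starred
fragments, all bounds are one exponential higher.
\end{theorem}

\begin{proof}
The case $k=0$ is Lemma~\ref{lem:ctl}. For $k\ge1$, consider each outermost block
$\exists\bar p.\,\psi$ of $\varphi$. By induction, $\psi$ has a graded automaton of
$(k-1)$-exponential size $n$. Corollary~\ref{cor:proj} gives the block an automaton
of size $2^{\poly(n)}$ and weight $\poly(n)$. Lemma~\ref{lem:ctl} assembles the
blocks within the stated bounds.

The resulting automaton mentions only propositions of $\varphi$, so
Proposition~\ref{prop:toEU} gives the \EU-automaton. A formula of \EQ{k} is a
single block, and for it we use the non-alternating automaton of
Corollary~\ref{cor:proj}. For the starred fragments the induction is the same, but
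starts from exponential size.
\end{proof}

The measure of~\cite{LM24} has five components: the number of states, the length
of a transition formula, the largest $m$, the largest $|U|$, and the number of
priorities. Theorem~\ref{thm:aut} makes the first two $k$-exponential, the third
and fifth $(k-1)$-exponential, and the fourth equal to $1$, exactly as in that
paper.

\begin{corollary}\label{cor:complexity}
Let $k\ge1$. Model checking \Qk{k} is in $k$-$\mathsf{EXPTIME}$. Satisfiability of
\Qk{k} and of \EQ{k+1} is in $(k+1)$-$\mathsf{EXPTIME}$. For the starred fragments,
the bounds are one exponential higher.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:aut} with Proposition~\ref{prop:algo}. An outermost
existential block does not affect satisfiability and can be dropped. For
satisfiability in Kripke structures, add the conjunct $\AG\EX\top$.
\end{proof}

These bounds match the lower bounds of~\cite{LM14}.

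\subsection{From automata to \QCTL}

We now write down the definition of a run. The use of propositions to separate
children, and of $\mathbf{AG}\,\mathbf{AF}$ to test priorities, follows the
treatment of non-alternating automata in~\cite{LM24}.

\begin{theorem}\label{thm:back}
A graded automaton of size $n$ has an equivalent \EQ{2} formula of size
$\poly(n)$.
\end{theorem}

\begin{proof}
Encode the relations by fresh propositions $z_{q,r}$, with $z_{q,r}$ true at $v$
when $(q,r)\in R_v$. Let $j_q$ be $\theta_q$ with each state $r$ replaced by
$z_{q,r}$. It says that the current node justifies $q$, so (R1) is $j_{q_0}$.

For (R2), consider the formula
\[
\mathrm{Count}_g(\alpha,\bar x)=\bigwedge_{i=1}^{g}
 \EX\Bigl(\alpha\wedge x_i\wedge\bigwedge_{h<i}\neg x_h\Bigr),
\]
where $\bar x=x_1,\dots,x_g$ are fresh. It implies that at least $g$ children
satisfy $\alpha$. Conversely, since no node has two parents, a single labelling
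with $\bar x$ makes it true at all nodes that have $g$ such children. With a
separate tuple $\bar x^r$ for each state $r$, condition (R2) for $r$ is therefore
expressed by
\[
\begin{array}{ll}
\exists\bar x^r.\ \AG\bigl(\bigvee_q z_{q,r}\rightarrow
  \mathrm{Count}_g(j_r,\bar x^r)\bigr) & \text{for modality }\Diamond_g,\\[4pt]
\forall\bar x^r.\ \AG\bigl(\bigvee_q z_{q,r}\rightarrow
  \neg\mathrm{Count}_g(\neg j_r,\bar x^r)\bigr)\quad & \text{for modality }\Box_g.
\end{array}
\]
Write $\Psi_r$ for the quantifier-free part of this formula.

For (R3), take fresh propositions $y_q$. Let
$e_q=y_q\wedge\bigwedge_{r\ne q}\neg y_r$ and $e=\bigvee_q e_q$, and call a node
\emph{marked} if it satisfies $e$. A marked node thus carries exactly one state.
For each odd priority $d$, let
\[
\mathrm{Bad}_d=\EF e\ \wedge\
\AG\bigwedge_q\Bigl(e_q\rightarrow
  \bigvee_{\Omega(r)\ge d}(z_{q,r}\wedge\EX e_r)\Bigr)\ \wedge\
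\AG\AF\Bigl(\neg e\vee\bigvee_{\Omega(q)=d}e_q\Bigr).
\]
We claim that there is a bad trace if, and only if, some labelling with $\bar y$
satisfies some $\mathrm{Bad}_d$.

If $\mathrm{Bad}_d$ holds, its first two conjuncts yield a trace through marked
nodes whose priorities, after the first, are at least $d$. By the third conjunct,
priority $d$ occurs infinitely often on this trace, so it is bad. Conversely, take
a bad trace whose least recurring priority is $d$, and drop a prefix so that no
smaller priority occurs. Label its nodes $v_i$ with $y_{r_i}$, and label nothing
else. The first two conjuncts hold. The third holds because a maximal path either
meets an unmarked node, or follows the trace forever and meets priority $d$.

Let $\bar x^\Diamond$ and $\bar x^\Box$ collect the tuples $\bar x^r$ of the
$\Diamond$-states and of the $\Box$-states. The tuples $\bar x^r$ and $\bar y$
occur in separate conjuncts, so their quantifiers can be moved to the front. By
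Lemma~\ref{lem:run}, the automaton is equivalent to
\[
\exists\bar z\,\exists\bar x^\Diamond\ \forall\bar x^\Box\,\forall\bar y.\
\Bigl(j_{q_0}\wedge\bigwedge_r\Psi_r\wedge
 \bigwedge_{d}\neg\mathrm{Bad}_d\Bigr).
\]
This formula has polynomial size, because the number of states, the grades, the
priorities and the lengths of the bodies are all at most $n$.
\end{proof}

\subsection{The collapse of the hierarchy}

\begin{theorem}\label{thm:main}
On trees of arbitrary finite arity, $\QCTL^*$, \QCTL, \EQ{2} and \AQ{2} are
equally expressive. Every formula of \Qk{k} can be translated into an equivalent
formula of \EQ{2}, and into one of \AQ{2}, of $k$-exponential size. For
$\Qk k^*$, the size is $(k+1)$-exponential.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:aut} and then Theorem~\ref{thm:back}. For \AQ{2}, do this
for $\neg\varphi$ and negate the result. The remaining inclusions are syntactic.
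\end{proof}

\section{Application to \MSO}

The atomic formulas of \MSO{} are $x=y$, $\mathrm{Edge}(x,y)$, $x<y$, $x\in X$ and
$P_a(x)$, where $<$ is the transitive closure of the child relation
$\mathrm{Edge}$. Let $\Delta_{-1}$ be the set of quantifier-free formulas. Let
$\Delta_k$ consist of the Boolean combinations of formulas $\exists\bar V.\,\psi$
with $\psi\in\Delta_{k-1}$, where the block $\bar V$ may mix first- and
second-order variables. These are the classes of~\cite{LM24}, up to moving
existential quantifiers out of conjunctions and disjunctions.

\begin{theorem}\label{thm:mso}
Let $k\ge0$. A sentence of $\Delta_k$ has an equivalent graded automaton of
$(k+1)$-exponential size and $k$-exponential weight. It also has an equivalent
prenex sentence of $(k+1)$-exponential size with four blocks
$\exists\forall\exists\forall$, in which set variables occur only in the first
two blocks.
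\end{theorem}

\begin{proof}
Regard variables as propositions. At the root, and for singleton $x$ and $y$, the
five atomic formulas are expressed by
\[
\EF(x\wedge y),\quad \EF(x\wedge\EX y),\quad \EF(x\wedge\EX\EF y),\quad
\EF(x\wedge X),\quad \EF(x\wedge a).
\]
Write $\mathbf{EX}_2\,\alpha$ for ``at least two children satisfy $\alpha$''.
Lemma~\ref{lem:ctl} handles this operator like $\mathbf{EX}$, with
$r=\Diamond_2\theta_\alpha$. Then $x$ is a singleton if, and only if, the root
satisfies
\[
\EF x\wedge\AG\bigl(\neg(x\wedge\EX\EF x)\wedge\neg\mathbf{EX}_2\,\EF x\bigr).
\]
Add this conjunct under each block that binds a first-order variable $x$. We
obtain a formula of linear size with $k+1$ nested blocks, and the induction of
Theorem~\ref{thm:aut} gives the automaton.

To return to \MSO, quantify existentially over the sets $z_{q,r}$. Conditions (R1)
and (R2) are first-order $\forall\exists$ statements of polynomial size. A bad
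trace exists if, and only if, there are sets $y_q$ and an odd priority $d$ such
that:
\begin{itemize}
\item the marked nodes form a nonempty chain for $<$;
\item each node satisfying $e_q$ satisfies $z_{q,r}$ and has a child satisfying
  $e_r$, for some $r$ with $\Omega(r)\ge d$;
\item each marked node has a marked proper descendant whose state has priority
  $d$.
\end{itemize}
Indeed, the second condition yields a trace, the first puts all marked descendants
of its nodes on it, and the third makes it bad. The converse uses the same marking
as in Theorem~\ref{thm:back}. This statement has prefix $\exists\forall\exists$,
with set variables only in the first block. So (R3) has prefix
$\forall\exists\forall$, and the whole sentence has the required form and size
polynomial in that of the automaton.
\end{proof}

The corresponding bound in~\cite{LM24} is $(k+2)$-exponential.

\section{Conclusion}

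Graded automata, \EU-automata, \QCTL, $\QCTL^*$, \EQ{2} and \MSO{} define the same
sets of trees. Going from a formula to a graded automaton costs one exponential
for each level of quantifier nesting, and going back costs only a polynomial.
Laroussinie and Markey~\cite{LM24} observe that any translation from \Qk{k} into
\EQ{2} needs $(k-1)$-exponential time. Theorem~\ref{thm:main} narrows the gap with
this lower bound from two exponentials to one, and we do not know whether it can
be closed.

\end{document}
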